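\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defis}[theorem]{Definitions}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Observation of coupled cell networks from finitely many measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coupled cell network is a differential equation whose variables interact along the arrows of a directed graph. For generic interactions, observing one cell during a whole interval of time is known to determine the trajectory, up to some constant cells. We show that finitely many numbers suffice. In a self-dependent network of total dimension $d$, the values of one coordinate at any $2d+1$ prescribed times determine the whole state, with a Lipschitz estimate, for an open dense set of interactions. The number $2d+1$ is optimal for every such network with $d\geq2$. For an arbitrary graph and almost every choice of times, we give a necessary and sufficient condition on the graph for the same conclusion. Finally, in networks with symmetries, $d+1$ coincidences between two cells generically force a balanced synchrony.
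\end{abstract}

\section{Introduction}

{\noindent\bf The coupled cell networks.}\\
Neurons, species in a food web or reactants in a metabolism are each influenced by only a few of the others. Coupled cell networks are the differential equations which respect such a pattern of influences. We use a notation covering both the networks of \cite{Joly} and the networks with symmetries of \cite{GST}.

The cells are $1,\ldots,d$ and the phase space is $X=\TT^d$, where $\TT=\RR/\ZZ$. A \emph{network} $G$ comes with a finite set of \emph{laws}. Each law $\ell$ has a number $n_\ell\geq0$ of arguments and a group $\Gamma_\ell$ of permutations of the coordinates of $\TT^{n_\ell}$. Each cell $i$ has a law $\ell(i)$ and a list $(j_1,\ldots,j_n)$ of $n=n_{\ell(i)}$ cells, its \emph{direct inputs}. We write $j\to i$ if $j$ is in this list, and we set $u_i(x)=(x_{j_1},\ldots,x_{j_n})$. The cell $j$ is an \emph{indirect input} of $i$ if a path of one or more arrows leads from $j$ to $i$.

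For $0\leq r\leq\infty$, the space $\Cc^r_G$ of \emph{interactions} consists of the families $F=(F_\ell)$ of $\Gamma_\ell$-invariant functions $F_\ell\in\Cc^r(\TT^{n_\ell},\RR)$. We view $F$ as one function on the compact metrisable space $W=\bigsqcup_\ell\TT^{n_\ell}/\Gamma_\ell$, and we denote by $w_i(x)\in W$ the class of $u_i(x)$ in the component $\ell(i)$. For $r\geq1$, the dynamics are given by
\begin{equation}\label{eq}
\dot x(t)=f(x(t)),\qquad x(0)=x^0\in X,\qquad\text{where } f_i=F\circ w_i .
\end{equation}

\begin{defis}
The network is \emph{without symmetries} if each cell has its own law, the groups are trivial and the lists have no repetition. It is then simply a directed graph.

The network is \emph{self-dependent} if the list of each cell begins with the cell itself and the groups fix the first coordinate.

A cell $o$ is an \emph{observation cell} if all the other cells are indirect inputs of $o$.

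A set $R$ of cells is \emph{independent} if it contains the direct inputs of its cells. It is \emph{covered by cycles} if it has a permutation $p$ with $j\to p(j)$ for all $j\in R$.

An equivalence relation on the cells is \emph{balanced} if two equivalent cells have the same law $\ell$ and their lists are equivalent term by term, after a permutation in $\Gamma_\ell$.
\end{defis}

\noindent Three remarks are in order.\\
1) Scalar cells are not a restriction. A cell with phase space $\TT^{m}$, as in \cite{Joly}, can be split into $m$ scalar cells with the same inputs and outputs. If an observation cell is an indirect input of itself, each of its coordinates becomes an observation cell. Otherwise it acts on no cell. One then keeps one of its coordinates in the network and reads the others once.\\
2) For a network with types in the sense of \cite{GST}, a law is a pair made of an input type and a coordinate of the cell, and $\Gamma_\ell$ permutes the input arrows of equal type. These networks are self-dependent.\\
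3) Two disjoint copies of $G$ sharing their laws form the \emph{doubled network}. It has the same interactions as $G$, and its solutions are the pairs of solutions of \eqref{eq}. This device comes from \cite{GRW2}.

\vspace{3mm}
{\noindent\bf The observation problems and earlier results.}\\
As usual, a set is \emph{generic} if it contains a countable intersection of dense open sets. The main theorem of Joly \cite{Joly} concerns networks without symmetries and generic $F\in\Cc^1_G$. It states that two solutions which agree in an observation cell on a time interval agree everywhere, except perhaps in cells where both are constant. This exception is removed for self-dependent graphs and for the so-called dimensionally decreasing ones. Joly and Percie du Sert \cite{JP}, following the thesis \cite{PdS}, treated networks with symmetries: generically, the synchrony pattern of any solution is balanced. Their theorem completes a line of work on rigid synchrony, see \cite{GRW,GRW2,Stewart}.

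These results require a continuum of exact measurements. Three questions remain. Do finitely many measurements suffice, and how many? Is the reconstruction stable under errors of measurement and perturbations of $F$? For which graphs is the whole state determined?

Without a graph, the first two questions belong to the theory of delay embeddings of Takens \cite{Takens}, Aeyels \cite{Aeyels} and Sauer, Yorke and Casdagli \cite{SYC}, extended to forced systems by Stark \cite{Stark}. There, one obtains an embedding from $2d+1$ samples by perturbing the measured function. For a fixed measured function and generic flows, injectivity was stated in \cite{Aeyels}; see the discussion in \cite{NV1,NV2}. Navarrete and Viswanath treat periodic orbits of flows in \cite{NV1}. In \cite{NV2}, they prove a prevalent embedding theorem for diffeomorphisms with $4d+2$ samples of a fixed coordinate. These theorems do not apply to a general network, since the equation of the measured cell may involve only two of the $d$ variables, and so must its perturbations.

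\vspace{3mm}
{\noindent\bf Main results.}\\
From now on, $1\leq r\leq\infty$. Given a cell $o$ and times $t_0,\ldots,t_m$, we set
$$\Theta_F:\ x^0\in X\longmapsto\big(x_o(t_0),\ldots,x_o(t_m)\big)\in\TT^{m+1}.$$

\begin{theorem}\label{th1}{\bf Observation of trajectories from $2d+1$ values}\\
Let $G$ be a self-dependent network without symmetries, let $o$ be an observation cell and let $t_0<\dots<t_{2d}$ be arbitrary. The set of $F\in\Cc^r_G$ for which $\Theta_F$ is an embedding is open and dense. For each such $F$, there is $C>0$ such that any two solutions of \eqref{eq} satisfy
\begin{equation}\label{lip}
\dist(x(t),y(t))\leq C\max_{0\leq k\leq 2d}\dist\big(x_o(t+t_k),y_o(t+t_k)\big)\quad\text{for all }t\in\RR.
\end{equation}
If $d\geq2$, then for every choice of only $2d$ times, $\Theta_F$ fails to be injective for all $F$ in a non-empty open set.
\end{theorem}

For a general graph there is exactly one obstruction. If $D$ is a set of cells, let $D^+$ be the set of cells having a direct input in $D$. We call a non-empty set $D$ \emph{hidden} from $o$ if $o\notin D$, if $|D^+|\leq|D|$, and if $D$ lies in an independent set covered by cycles.

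\begin{theorem}\label{th2}{\bf Observation in an arbitrary graph}\\
Let $G$ be any network without symmetries and let $o$ be an observation cell. For Lebesgue-almost every $(t_0,\ldots,t_{2d})$, the following holds.
\begin{itemize}
\item[(a)] $\Theta_F$ is an immersion for $F$ in an open dense subset of $\Cc^r_G$.
\item[(b)] For generic $F\in\Cc^r_G$, if $x^0\neq y^0$ and $\Theta_F(x^0)=\Theta_F(y^0)$, then there is a hidden set $D$ such that $x_j\equiv y_j$ for $j\notin D$, and both solutions are constant on $D$ and on its indirect inputs.
\item[(c)] If there is no hidden set, $\Theta_F$ is an embedding, and \eqref{lip} holds, for $F$ in an open dense set.
\end{itemize}
Conversely, if a hidden set exists, then for all $F$ in a non-empty open set, two distinct solutions satisfy $x_o(t)=y_o(t)$ for all $t\in\RR$.
\end{theorem}

\begin{theorem}\label{th3}{\bf Observation of synchrony from $d+1$ values}\\
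Let $G$ be a self-dependent network, with any symmetries, and let $t_0<\dots<t_d$ be arbitrary. For generic $F\in\Cc^r_G$ and every solution of \eqref{eq}, the relation
$$i\bowtie j\iff x_i(t_k)=x_j(t_k)\ \text{ for }k=0,\ldots,d$$
is balanced, and $i\bowtie j$ implies $x_i\equiv x_j$ on $\RR$.
\end{theorem}

By taking the times in $(0,1/n)$ and intersecting over $n$, one recovers the statements on time intervals of \cite{Joly} and \cite{JP} (for the phase space $\RR^d$, see Section \ref{sect-disc}). Applied to the doubled network, Theorem \ref{th3} also shows that $2d+1$ equalities $x_i(t_k)=x_j(t_k+\theta)$ force $x_i\equiv x_j(\cdot+\theta)$, whatever the phase shift $\theta$. The doubled networks of Theorem \ref{th1} show that $d+1$ cannot be lowered in general.

The other observation problems of \cite{Joly} receive the following answers.

\begin{coro}\label{coro}{\bf Observation of oscillations and stabilisation}\\
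Let $F$ belong to the open dense set of Theorem \ref{th1} or of Theorem \ref{th2}(c), and let $x$ be a solution.
\begin{itemize}
\item[(a)] If $x_o(t_k+T)=x_o(t_k)$ for all $k$, then $x$ is $T$-periodic.
\item[(b)] If $\dot x_o(t_k)=0$ for all $k$, then $x$ is an equilibrium.
\item[(c)] If $x_o(t)$ has a limit as $t\to+\infty$, then $x(t)$ tends to an equilibrium $x^*$ and $\dist(x(t),x^*)\leq C\max_k\dist(x_o(t+t_k),x_o^*)$.
\end{itemize}
\end{coro}

{\noindent\bf Organisation of the paper.}
Section \ref{sect-pre} sets up transversality in a space of analytic interactions. Section \ref{sect-traj} deals with observation on the whole time axis. The central point is in Section \ref{sect-sync}: along a trajectory of a self-dependent analytic network, admissible perturbations move the samples independently, although they depend on few variables. This gives Theorem \ref{th3}. Theorems \ref{th1} and \ref{th2} and the corollary are proved in Section \ref{sect-inv}. Section \ref{sect-disc} discusses the hypotheses.

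\section{Geometric preliminaries}\label{sect-pre}

\subsection{The Banach space of analytic interactions}

Let $\Ac$ be the space of interactions whose Fourier coefficients satisfy
$$\sum_\ell\sum_{\nu\in\ZZ^{n_\ell}}|\hat F_\ell(\nu)|\,e^{|\nu|}<\infty.$$
It is a separable Banach space, continuously embedded in each $\Cc^r_G$, including $\Cc^0_G$. It is dense there, since it contains the symmetrised trigonometric polynomials. For $F\in\Ac$, the solution of \eqref{eq} is analytic in $t$ and smooth in $(t,x^0,F)$. The same holds for the solutions of the linearised equation
\begin{equation}\label{lin}
\dot\xi=Df(x(t))\,\xi,
\end{equation}
whose resolvent is denoted by $Q(t,s)$. A cell $i$ is \emph{at rest} for the solution $x$ if $x_i$ is constant, and \emph{moving} otherwise. By analyticity, $w_i\circ x\equiv w_j\circ x$ holds if and only if $\ell(i)=\ell(j)$ and $\gamma u_i\circ x\equiv u_j\circ x$ for one fixed $\gamma\in\Gamma_{\ell(i)}$.

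Let $F$ vary in the direction $H$ and set $h_i=H\circ w_i$. The variations $\delta$ of $x$ and $\omega$ of $\xi$ solve
\begin{align}
\dot\delta&=Df(x)\delta+h(x),\label{var1}\\
\dot\omega&=Df(x)\omega+D^2f(x)(\delta,\xi)+Dh(x)\xi.\label{var2}
\end{align}
Unless otherwise stated, $\delta(0)=\omega(0)=0$. On bounded time intervals, $\delta$ depends continuously on $H\in\Cc^0_G$, and $\omega$ on $H\in\Cc^1_G$. All the differentials considered below take values in finite-dimensional spaces, so their ranges are closed. \emph{To compute these ranges, we may therefore use non-analytic $H$ and pass to limits.} Continuous $H$ are allowed when no derivative of $H$ is involved.

We denote by $(e_i)$ the canonical basis. We fix $\chi\in\Cc_c^\infty((-1,1))$ with $\chi(0)=1$. For small $\varepsilon$, we also regard $\chi(\cdot/\varepsilon)$ as a function on $\TT$.

\subsection{Transversality}

Manifolds are finite-dimensional and second countable. We use the following case of the parametric transversality theorem (\cite{AR}; see also \cite[Theorem 2.2]{Joly}). If $\Lambda$ is open in a separable Banach space, if $\Phi:\Mc\times\Lambda\to\RR^n$ is a $\Cc^1$ submersion and if $n>\dim\Mc$, then $0\notin\Phi(\Mc,\lambda)$ for generic $\lambda\in\Lambda$.

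\begin{lemma}\label{rank}
Let $\Phi$ be a smooth map from $\Mc\times\Ac$ to a finite product of lines and circles. For generic $F\in\Ac$, there is no $z\in\Mc$ such that $\Phi(z,F)=0$ and $\operatorname{rank}D\Phi(z,F)>\dim\Mc$.
\end{lemma}
\begin{proof}
Each such point $(z,F)$ has a product neighbourhood on which $\dim\Mc+1$ components of $\Phi$ form a submersion. Countably many of these neighbourhoods cover all such points, and each of them excludes a meagre set of $F$.
\end{proof}

In each application, the map $\Phi$ belongs to a countable family which does not depend on $F$. We intersect the corresponding generic sets without further comment. The next lemma brings us back to $\Cc^r_G$.

\begin{lemma}\label{transfer}
Let $Z$ be a compact metric space and let $K_1,K_2$ be closed in $Z\times\Cc^r_G$. If the property
$$\forall z\in Z,\qquad (z,F)\in K_1\Longrightarrow(z,F)\in K_2$$
holds on a dense subset of $\Ac$, then it is generic in $\Cc^r_G$.
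\end{lemma}
\begin{proof}
The set $K_1\setminus K_2$ is a countable union of closed sets. So is its projection on $\Cc^r_G$, because $Z$ is compact. The complement of this projection is dense by assumption.
\end{proof}

The following dimension count is a version of Sontag's argument \cite{Sontag}.

\begin{lemma}\label{times}
Let $\dim\Mc\leq m$ and let $g(z,t)$ be a smooth map from $\Mc\times\RR$ to $\RR$ or $\TT$, analytic in $t$. For almost every $(t_0,\ldots,t_m)$ and every $z$, the equalities $g(z,t_k)=0$, $0\leq k\leq m$, imply $g(z,\cdot)\equiv0$.
\end{lemma}
\begin{proof}
If $g(z,t)=0$ and $g(z,\cdot)\not\equiv0$, then $\partial_t^qg(z,t)=0\neq\partial_t^{q+1}g(z,t)$ for some $q\geq0$. Such points are thus covered by countably many smooth graphs $t=\theta_n(z)$ over open subsets of $\Mc$. The exceptional times lie in the images of the maps $z\mapsto(\theta_{n_0}(z),\ldots,\theta_{n_m}(z))$, which are null sets of $\RR^{m+1}$.
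\end{proof}

\subsection{Observability of linear systems}

A pair $(A,c)$, made of an $n\times n$ matrix and a row vector, is \emph{observable} if $ce^{tA}\xi\equiv0$ implies $\xi=0$. Equivalently, the Kalman determinant, with rows $c,cA,\ldots,cA^{n-1}$, is non-zero. We need the following case of Lin's theorem \cite{Lin}, written in dual form.

\begin{theorem}\label{th-Lin}{\bf Lin's Theorem}\\
Consider a directed graph covered by cycles and a set $O$ of vertices. Assume that each vertex belongs to $O$ or has a path to $O$. Then there is an observable pair $(A,c)$ such that $c$ is supported in $O$ and $a_{ij}=0$ unless $j\to i$.
\end{theorem}

If $O=\{i\}$, one can take $c=e_i^T$. The suitable matrices $A$ are then dense among those with this pattern of zeros, since the Kalman determinant is a polynomial.

\section{Generic properties of analytic trajectories}\label{sect-traj}

\subsection{Cells at rest and synchronous cells}

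The two propositions of this subsection are analytic counterparts of results of \cite{Joly} and \cite{JP}. They need a proof, because a generic subset of $\Cc^r_G$ may miss $\Ac$.

\begin{prop}\label{prop-rest}
Let $G$ be any network. For generic $F\in\Ac$ and every solution $x$:
\begin{itemize}
\item[(a)] the set of cells at rest is independent;
\item[(b)] if $x_i\equiv x_j$, then either $w_i\circ x\equiv w_j\circ x$, or all the direct inputs of $i$ and $j$ are at rest.
\end{itemize}
\end{prop}
\begin{proof}
Let $i$ be a cell with a moving direct input and let $K=\{k:\ w_k\circ x\equiv w_i\circ x\}$. We have to exclude that $x_i$ is constant, and that $x_i\equiv x_j$ with $j\notin K$.

Consider the finitely many curves $\gamma u_k\circ x$ with $\ell(k)=\ell(i)$ and $\gamma\in\Gamma_{\ell(i)}$. After a translation of time, $u_i\circ x$ has non-zero velocity at $t=0$, and each of these curves is either identical to $u_i\circ x$ or different from it at $t=0$. Thus, for a small rational $\tau>0$, the map $w_i\circ x$ is injective on $[0,\tau]$ and its image does not meet $w_k(x([0,\tau]))$ for $k\notin K$. By Tietze's theorem, for any $a\in\Cc^0([0,\tau])$ there is $H\in\Cc^0_G$ with $h(x(t))=a(t)\one_K$ on $[0,\tau]$.

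Let $\lambda=e_i^T$, or $\lambda=e_i^T-e_j^T$ with $j\notin K$. By \eqref{var1},
$$\lambda\delta(t)=\int_0^t\lambda Q(t,s)\one_K\,a(s)\,ds,\qquad \lambda Q(t,t)\one_K=1.$$
Set $s_k=k\tau/(d+1)$ for $1\leq k\leq d+1$. Functions $a\geq0$ concentrated just to the left of each $s_k$ yield a triangular matrix of values $\lambda\delta(s_l)$ with non-zero diagonal. Hence the maps sending $(x^0,F)$ to $(x_i(s_k)-x_i(0))_k$ and to $(x_i(s_k)-x_j(s_k))_k$ have rank $d+1$ at the point considered. By Lemma \ref{rank}, they do not vanish there if $F$ is generic.
\end{proof}

\begin{prop}\label{prop-bal}
Let $G$ be self-dependent. For generic $F\in\Ac$ and any solutions $x$ and $y$, the identity $x_i\equiv y_j$ implies $w_i\circ x\equiv w_j\circ y$.
\end{prop}
\begin{proof}
By doubling the network, we may assume $y=x$. Let $F$ satisfy Proposition \ref{prop-rest}, and suppose that $x_i\equiv x_j$ but $w_i\circ x\not\equiv w_j\circ x$. Then $i$ and $j$ belong to the independent set $R$ of cells at rest. Let $n$ be the number of distinct values among the $x_k$, $k\in R$. The equalities between them define an $n$-dimensional subtorus $\Delta$ of $\TT^R$. Since $w_k(x)$ determines $x_k$ and $w_i(x)\neq w_j(x)$, there are at least $n+1$ distinct points $w_k(x)$ with $k\in R$. So the map $(z,F)\in\Delta\times\Ac\mapsto f_R(z)$ vanishes at $(x_R,F)$ with rank at least $n+1$. Lemma \ref{rank} excludes this.
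\end{proof}

\subsection{Equilibrium points of sub-networks}

In the rest of Section \ref{sect-traj}, $G$ is a network without symmetries, not necessarily self-dependent, and $o$ is an observation cell.

Let $R$ be an independent set. Let $\Lc_R$ be the space of matrices $(a_{ij})$ such that $a_{ij}=0$ unless $j\to i$, where $j\in R$ and $i$ ranges over the cells whose direct inputs all lie in $R$. For $z\in\TT^R$, set $B(z)=(\partial_jf_i(z))\in\Lc_R$.

\begin{lemma}\label{equil}
Let $P\not\equiv0$ be a real analytic function on $\Lc_R$. For generic $F\in\Ac$, if $f_R(z)=0$, then $R$ is covered by cycles and $P(B(z))\neq0$.
\end{lemma}
\begin{proof}
If $R$ is not covered by cycles, Hall's marriage theorem gives $I\subset R$ whose set $J$ of direct inputs satisfies $|J|<|I|$. The map $(z_J,F)\mapsto f_I(z_J)$ has rank $|I|$, so generically it has no zero (compare \cite[Corollary 3.2]{Joly}).

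At each zero of $P$, some derivative $\partial^\alpha P$ vanishes and has non-zero differential. Moreover, $F\mapsto(f_R(z),B(z))$ is onto $\RR^R\times\Lc_R$. Hence, if $f_R(z)=0$ and $P(B(z))=0$, one of the maps $(z,F)\mapsto(f_R(z),\partial^\alpha P(B(z)))$ vanishes with rank $|R|+1$. We conclude by Lemma \ref{rank}.
\end{proof}

\begin{prop}\label{prop-hidden}
For generic $F\in\Ac$, if $x$ and $y$ are distinct solutions with $x_o\equiv y_o$, then $D=\{j:\ x_j\not\equiv y_j\}$ is hidden, and both solutions are constant on $D$ and on its indirect inputs.
\end{prop}
\begin{proof}
We apply Proposition \ref{prop-rest} to the doubled network. The set $R$ of cells at rest for both $x$ and $y$ is independent, and the direct inputs of any $i\in D^+\setminus D$ lie in $R$. A path from $j\in D$ to $o$ must meet $D^+\setminus D$, so $D\subset R$. By Lemma \ref{equil}, $R$ is covered by cycles.

Each $i\in D^+$ has all its direct inputs in $R$ and satisfies $\dot x_i=\dot y_i$. Therefore
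$$f_k(x_R)=0\quad(k\in R),\qquad f_i(x_R)-f_i(y_R)=0\quad(i\in D^+).$$
Since $x_R$ and $y_R$ agree outside $D$, this system has $|R|+|D|$ unknowns. Its rank with respect to $F$ is $|R|+|D^+|$, because $u_i(x)\neq u_i(y)$ for $i\in D^+$. Lemma \ref{rank} gives $|D^+|\leq|D|$.
\end{proof}

\subsection{The linearised inverse problem}

\begin{prop}\label{prop-lin}
For generic $F\in\Ac$, along every solution $x$, the only solution of \eqref{lin} with $\xi_o\equiv0$ is $\xi=0$.
\end{prop}
\begin{proof}
It suffices to show that $\xi_i\equiv0$ implies $\xi_j\equiv0$ for all $j\to i$. Set $u=u_i\circ x$ and $\zeta=(\xi_j)_{j\to i}$. Suppose that $\xi_i\equiv0$ and $\zeta\not\equiv0$.

\smallskip\noindent{\it First case: $u$ is not constant.} Translate time and normalise so that $\dot u(0)\neq0$, $\zeta(0)\neq0$ and $|\xi(0)|=1$. Choose a linear form $\lambda$ with integer coefficients which vanishes on neither $\dot u(0)$ nor $\zeta(0)$. It induces a map from the torus of inputs to $\TT$. On a small interval $[0,\tau]$, the map $\lambda\circ u$ is an embedding and $b=\lambda(\zeta)/\lambda(\dot u)$ does not vanish. Fix distinct rationals $s_1,\ldots,s_{2d}$ in $(0,\tau)$.

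Perturb the law of $i$ alone by $H(v)=\chi(\lambda(v-u(s_k))/\varepsilon)$. On $[0,\tau]$, the function $\eta=H\circ u$ is bounded, is supported within $O(\varepsilon)$ of $s_k$, and satisfies $\eta(s_k)=1$. So $\delta=O(\varepsilon)$ by \eqref{var1}. Moreover $Dh(x)\xi=b\dot\eta\,e_i$. By \eqref{var2}, $\omega-b\eta e_i$ solves \eqref{lin} with a source of size $O(\varepsilon)$ in $L^1$, whence $\omega=b\eta e_i+O(\varepsilon)$. Letting $\varepsilon\to0$ for each $k$, we see that $(\xi_i(s_l))_{l}$ has rank $2d$ with respect to $F$. As $(x^0,\xi(0))$ lies in a manifold of dimension $2d-1$, Lemma \ref{rank} excludes this case.

\smallskip\noindent{\it Second case: $u$ is constant.} The set $U$ of indirect inputs of $i$ is independent. It is at rest by Proposition \ref{prop-rest}, and covered by cycles by Lemma \ref{equil}. Set $A=Df_U(x_U)$. Set $c=e_i^T$ if $i\in U$, and $c=(\partial_jf_i(x_U))_{j\in U}$ otherwise. Then $ce^{tA}\xi_U(0)$ equals $\xi_i(t)$ or $\dot\xi_i(t)$, so it vanishes identically. By Theorem \ref{th-Lin}, the Kalman determinant of $(A,c)$ is a non-zero polynomial on $\Lc_U$. By Lemma \ref{equil}, $(A,c)$ is observable for generic $F$. Thus $\xi_U\equiv0$, which contradicts $\zeta\not\equiv0$.
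\end{proof}

\section{Generic observability of synchrony}\label{sect-sync}

In this section, $G$ is self-dependent and may have symmetries. A \emph{signal} is a function $\RR\to\TT$ which is a component of a solution. We write $S^\theta\rho=\rho(\cdot+\theta)$ for the time shift. It maps signals to signals.

\subsection{Moving the samples independently}

We fix any $F\in\Ac$ and any solution $x$. No genericity is needed in this subsection.

\begin{lemma}\label{cross}
There is a countable set $E\subset\RR$ with the following property. If $j$ is moving and $t\notin E$, then $\dot x_j(t)\neq0$ and, for every cell $k$ and every $t'\in\RR$,
$$w_j(x(t))=w_k(x(t'))\ \Longrightarrow\ S^tx_j=S^{t'}x_k.$$
\end{lemma}
\begin{proof}
Fix a moving cell $j$, a cell $k$ with the same law, and $\gamma\in\Gamma_{\ell(j)}$. Let
$$Z=\{(t,t'):\ u_j(x(t))=\gamma u_k(x(t'))\}.$$
On $Z$, we have $x_j(t)=x_k(t')$ by self-dependence, and $\dot x_j(t)=\dot x_k(t')$ by \eqref{eq}. For all choices of $j,k,\gamma$, we put in $E$ the zeros of $\dot x_j$ and the first coordinates of the isolated points of $Z$. This is a countable set.

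Let $(t,t')\in Z$ with $t\notin E$. Near this point, the equation $x_j(s)=x_k(s')$ is equivalent to $s'=\theta(s)$, with $\theta$ analytic. Since $(t,t')$ is not isolated in $Z$, the equality $\dot x_j(s)=\dot x_k(\theta(s))$ holds on a set accumulating at $t$, and hence near $t$. Differentiating $x_j=x_k\circ\theta$ then gives $\dot\theta=1$. So $S^tx_j$ and $S^{t'}x_k$ agree near $0$, and thus on $\RR$.
\end{proof}

\begin{lemma}\label{force}
Let $J$ be a compact interval and let $a\in\Cc^0(J,\RR^d)$. Assume that $a_j\equiv0$ if $j$ is at rest, and that $a_j(t)=a_k(t')$ whenever $t,t'\in J$ and $S^tx_j=S^{t'}x_k$. Then there are $H^n\in\Cc^0_G$ such that $h^n\circ x\to a$ in $L^1(J)$, and $h^n_j\circ x=0$ on $J$ for each cell $j$ at rest.
\end{lemma}
\begin{proof}
Choose a compact set $J_n\subset J\setminus E$ with $|J\setminus J_n|<1/n$. Let $K$ be the compact set of pairs $(j,t)$ with $t\in J_n$ if $j$ is moving, and $t\in J$ if $j$ is at rest. By Lemma \ref{cross}, the function $(j,t)\mapsto a_j(t)$ is constant on the fibres of the continuous map $(j,t)\in K\mapsto w_j(x(t))\in W$. By compactness, it factors through a continuous function on the image. Let $H^n$ be a Tietze extension of this function to $W$, with $\|H^n\|_\infty\leq\|a\|_\infty$. Then $h^n\circ x=a$ on $J_n$, and the result follows.
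\end{proof}

\begin{prop}\label{free}
Let $(i_k,s_k)$, $1\leq k\leq n$, be pairs made of a cell and a time. For each non-constant signal $\rho$, the range of the differential of $(x^0,F)\mapsto(x_{i_k}(s_k))_k$ contains the indicator vector of $\{k:\ S^{s_k}x_{i_k}=\rho\}$.
\end{prop}
\begin{proof}
The set $N_j=\{s:\ S^sx_j=\rho\}$ is either empty or a coset of the discrete group of periods of $\rho$. Define
$$\eta_j(t)=\sum_{s\in N_j}\chi\Big(\frac{t-s}{\varepsilon}\Big).$$
If $j$ is at rest, then $N_j=\emptyset$. If $S^tx_j=S^{t'}x_k$, then $N_j-t=N_k-t'$. So Lemma \ref{force} applies to $a=\dot\eta$, on an interval $J$ containing $0$ and all the $s_k$. Therefore the range contains $(\delta_{i_k}(s_k))_k$, where
$$\dot\delta=Df(x)\delta+\dot\eta,\qquad\delta(0)=\eta(0).$$
We have $\delta(t)-\eta(t)=\int_0^tQ(t,s)Df(x(s))\eta(s)\,ds=O(\varepsilon)$ on $J$. For small $\varepsilon$, the vector $(\eta_{i_k}(s_k))_k$ is the required indicator. It remains to let $\varepsilon\to0$.
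\end{proof}

\subsection{Generic absence of a prescribed period}

As in \cite{Takens,SYC}, periods which resonate with the sampling times must be excluded. Hyperbolicity of periodic orbits is not available for networks with symmetries, see \cite{Stewart,JP}. We use instead a quotient network with a cyclic symmetry, in the spirit of Stewart and Parker \cite{SP}.

\begin{prop}\label{prop-per}
Let $T>0$. For generic $F\in\Ac$, every $T$-periodic signal is constant.
\end{prop}
\begin{proof}
Let $F$ satisfy Proposition \ref{prop-bal}, and let $x_i$ be $T$-periodic and not constant.

\smallskip\noindent{\it Step 1: a minimal set of signals.} Define the inputs of a signal $\rho=y_j$ as the signals $y_k$ with $k\to j$. By Proposition \ref{prop-bal}, this set depends only on $\rho$, and not on the solution $y$ or the cell $j$. Let $\Sigma(\rho)$ consist of $\rho$ and its iterated inputs. It has at most $d$ elements, and $\Sigma(S^\theta\rho)=S^\theta\Sigma(\rho)$. In particular, $S^T$ permutes $\Sigma(x_i)$, whose elements are therefore $(d!\,T)$-periodic.

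Choose a non-constant $\rho_0\in\Sigma(x_i)$ such that $\Sigma=\Sigma(\rho_0)$ has minimal cardinality. Then $\Sigma(\rho)=\Sigma$ for every non-constant $\rho\in\Sigma$. The group $\{\theta:\ S^\theta\Sigma=\Sigma\}$ contains $d!\,T$. It is discrete, because the stabiliser of $\rho_0$ is a discrete subgroup of finite index. So it equals $\theta_0\ZZ$, with $0<\theta_0\in\QQ T$. For non-constant $\rho,\rho'\in\Sigma$, we obtain
\begin{equation}\label{cyc}
S^t\rho=S^{t'}\rho'\ \Longrightarrow\ t-t'\in\theta_0\ZZ.
\end{equation}

\noindent{\it Step 2: the quotient network.} Take $\Sigma$ as a set of $n\leq d$ cells. Give $\rho\in\Sigma$ the law and the list of a cell $j$ with $x_j=\rho$, each input $k$ being replaced by $x_k\in\Sigma$. This is a self-dependent network with the same space $\Ac$. Up to numbering, only finitely many networks arise in this way. The curve $z=(\rho)_{\rho\in\Sigma}$ is one of its solutions. If $p$ is the permutation of $\Sigma$ induced by $S^{\theta_0}$, then
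\begin{equation}\label{persys}
z_\rho(\theta_0)-z_{p(\rho)}(0)=0\quad(\rho\text{ moving}),\qquad f_\rho(z(0))=0\quad(\rho\text{ at rest}).
\end{equation}

\noindent{\it Step 3: the system \eqref{persys} has rank $n$ with respect to $F$.} Let $a$ be continuous, supported in $(0,\theta_0)$ and zero in the cells at rest. By \eqref{cyc}, Lemma \ref{force} applies to $a$ on $[0,\theta_0]$. Concentrating $a$ near $\theta_0$, we obtain in the limit any variation of the first group of equations, with no variation of the second. The second group has full rank by itself, since the points $w_\rho(z(0))$ with $\rho$ at rest have distinct first coordinates.

\smallskip\noindent{\it Step 4: conclusion.} After a translation of time, $\rho_0(0)$ is rational. So $z(0)$ lies in one of countably many tori of dimension $n-1$. There are countably many systems \eqref{persys}, and Lemma \ref{rank} applies.
\end{proof}

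\subsection{From coincidences to synchrony}

\begin{prop}\label{prop-sync}
Let $t_0<\dots<t_d$. For generic $F\in\Ac$ and every solution, the equalities $x_i(t_k)=x_j(t_k)$, $0\leq k\leq d$, imply $x_i\equiv x_j$.
\end{prop}
\begin{proof}
Let $F$ satisfy Proposition \ref{prop-per} for all $T=q|t_k-t_l|$, where $q\geq1$ is an integer and $k\neq l$. Suppose that the equalities hold and that $x_i\not\equiv x_j$. The two cells are not both at rest, so we may assume that $i$ is moving. The signals $\alpha_k=S^{t_k}x_i$ are then pairwise distinct. Set $\beta_k=S^{t_k}x_j$. By Lemma \ref{rank}, it suffices to show that $(x^0,F)\mapsto(x_i(t_k)-x_j(t_k))_k$ has rank $d+1$ at this point.

Suppose that $c\neq0$ is orthogonal to the range of its differential. Proposition \ref{free}, with $\rho=\alpha_k$, gives
$$c_k=\sum_{l:\ \beta_l=\alpha_k}c_l.$$
Let $I=\{k:\ c_k\neq0\}$. Each $\alpha_k$ with $k\in I$ equals some $\beta_l$ with $l\in I$. One such equality gives $x_j=S^\theta x_i$ with $\theta=t_k-t_l$, and $\theta\neq0$ since $x_i\not\equiv x_j$. Hence $\beta_m=S^\theta\alpha_m$ for all $m$. The finite set $\{\alpha_k:\ k\in I\}$ is thus contained in its image under $S^\theta$, so it is permuted by $S^\theta$. Then $x_i$ has a period $q|\theta|$, which is excluded.
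\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Fix $i$ and $j$. Let $K_1$ be the set of $(x^0,F)$ such that $i\bowtie j$. Let $K_2$ be the set where $\gamma u_i\circ x\equiv u_j\circ x$ for some $\gamma\in\Gamma_{\ell(i)}$, with $K_2=\emptyset$ if $\ell(i)\neq\ell(j)$. Both sets are closed. By Propositions \ref{prop-sync} and \ref{prop-bal} and Lemma \ref{transfer}, for generic $F\in\Cc^r_G$, every $(x^0,F)\in K_1$ lies in $K_2$. The first coordinate of the identity $\gamma u_i\circ x\equiv u_j\circ x$ gives $x_i\equiv x_j$. The whole identity shows that the lists of $i$ and $j$ are $\bowtie$-equivalent after the permutation $\gamma$. We conclude by intersecting over all pairs $(i,j)$.
\end{proof}

\section{Generic inverse problem}\label{sect-inv}

The map $F\in\Cc^r_G\mapsto\Theta_F\in\Cc^1(X,\TT^{m+1})$ is continuous. Since $X$ is compact, immersions and embeddings form open sets, and an embedding has a Lipschitz inverse on its image. Applied to $x(t)$ and $y(t)$, this last fact gives \eqref{lip}. So the openness statements and the estimate need no further proof.

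\subsection{Self-dependent graphs}

\begin{proof}[Proof of Theorem \ref{th1}]
We show that $\Theta_F$ is an injective immersion for generic $F\in\Ac$, which gives density. Composing with the flow, we may assume $t_0=0$.

\smallskip\noindent{\it Step 1: injectivity.} The doubled network has $2d$ cells. By Proposition \ref{prop-sync} applied to it, $\Theta_F(x^0)=\Theta_F(y^0)$ implies $x_o\equiv y_o$. By Proposition \ref{prop-bal}, the identity $x_i\equiv y_i$ passes from a cell to its direct inputs. Hence $x=y$.

\smallskip
In Steps 2 to 4, we suppose that $\xi$ solves \eqref{lin}, with $|\xi(0)|=1$ and $\xi_o(t_k)=0$ for all $k$, and we reach a contradiction. We assume that $F$ satisfies Propositions \ref{prop-rest}, \ref{prop-bal} and \ref{prop-lin}, and Proposition \ref{prop-per} for the periods $|t_k-t_l|$, $k\neq l$.

\smallskip\noindent{\it Step 2: the cell $o$ is at rest.} Then $x$ is an equilibrium by Proposition \ref{prop-rest}. Let $\Lc$ be the space of $d\times d$ matrices with $a_{ij}=0$ unless $j\to i$. For $A\in\Lc$, let $P(A)$ be the determinant with rows $e_o^Te^{t_kA}$, $0\leq k<d$. Our assumption gives $P(Df(x))=0$.

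The space $\Lc$ contains the diagonal matrices, so it contains a non-empty open set of matrices with simple real spectrum. By Theorem \ref{th-Lin}, one of them makes $(A,e_o^T)$ observable. For $v\neq0$, the function $e_o^Te^{tA}v$ is then a non-zero combination of $d$ real exponentials. By Rolle's theorem it has at most $d-1$ zeros, so $P(A)\neq0$. Lemma \ref{equil} now excludes $P(Df(x))=0$ for generic $F$.

\smallskip\noindent{\it Step 3: the cell $o$ is moving and $\xi$ is a constant multiple of $\dot x$.} Then $f_o(x(t_k))=0$ for all $k$. The signals $S^{t_k}x_o$ are pairwise distinct, so $(x^0,F)\mapsto\Theta_F(x^0)$ is a submersion at this point by Proposition \ref{free}. If the $2d+1$ samples $x_o(t_k)$ took at most $d$ values, they would satisfy $d+1$ independent relations $x_o(t_k)=x_o(t_l)$. Lemma \ref{rank} excludes this.

So there is a set $I$ of $d+1$ indices for which the samples are distinct. For $k\in I$, perturb the law of $o$ by $H(v)=\chi((v_1-x_o(t_k))/\varepsilon)$. Since $x_o$ takes the value $x_o(t_k)$ only at isolated times, $h\circ x\to0$ in $L^1([0,t_{2d}])$ as $\varepsilon\to0$. Hence $\delta\to0$ uniformly. The variation $h_o(x(t_l))+Df_o(x(t_l))\delta(t_l)$ of $f_o(x(t_l))$ thus tends to $1$ for $l=k$, and to $0$ for the other $l\in I$. So $(f_o(x(t_l)))_{l\in I}$ vanishes with rank $d+1$, which Lemma \ref{rank} excludes.

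\smallskip\noindent{\it Step 4: the cell $o$ is moving and $\xi$ is not a constant multiple of $\dot x$.} Set $u=u_o\circ x$ and $\zeta=(\xi_j)_{j\to o}$. We first check that
\begin{equation}\label{wedge}
\zeta\wedge\dot u\not\equiv0.
\end{equation}
Otherwise, $\zeta=b(t)\dot u$ on an interval where $\dot x_o\neq0$. There, $\dot\xi_o=DF_{\ell(o)}(u)\zeta=b\ddot x_o$, while $\xi_o=b\dot x_o$ by self-dependence. So $b$ is constant. The solution $\xi-b\dot x$ of \eqref{lin} then vanishes in the cell $o$, and it is zero by Proposition \ref{prop-lin}. This contradicts the assumption of this step.

Since $(x^0,\xi(0))$ lies in a manifold of dimension $2d-1$, it suffices to show that $(\xi_o(t_k))_{1\leq k\leq2d}$ has rank $2d$ with respect to $F$. Let $(c_k)$ be orthogonal to the range of this differential. Let $\Pi$ be the group of periods of $x_o$, which is discrete and possibly trivial. The curve $u$ is $\Pi$-periodic by Proposition \ref{prop-bal}, and $t_0,\ldots,t_{2d}$ are distinct modulo $\Pi$. Set
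$$g(t)=\sum_{k=1}^{2d}c_k\,Q_{oo}(t_k,t)\,\one_{[0,t_k]}(t),\qquad q(s)=\sum_{T\in\Pi}g(s+T)\,\zeta(s+T).$$
The second sum is locally finite. If $H$ affects only the law of $o$ and vanishes on $u([0,t_{2d}])$, then $\delta=0$ on $[0,t_{2d}]$, and \eqref{var2} gives
\begin{equation}\label{orth}
\int g(t)\,DH(u(t))\zeta(t)\,dt=0.
\end{equation}

Let $s_0$ lie outside the countable set $E$ of Lemma \ref{cross}. Then $u(t)=u(s_0)$ only for $t\in s_0+\Pi$, and $x_o$ is a diffeomorphism from an open interval $J\ni s_0$ onto its image. By compactness, $u(s_0)$ has a small neighbourhood $O$ such that $t\in[0,t_{2d}]$ and $u(t)\in O$ imply $t\in J+\Pi$. For $v\in O$, define $s(v)\in J$ by $x_o(s(v))=v_1$. Let $\psi$ be a cut-off function supported in $O$ and equal to $1$ near $u(s_0)$. Let $\alpha(s)$ be a smooth row vector, supported close enough to $s_0$, with $\alpha(s)\dot u(s)=0$. In local coordinates, set
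$$H(v)=\psi(v)\,\alpha(s(v))\,\big(v-u(s(v))\big).$$
This function vanishes on $u([0,t_{2d}])$. It satisfies $DH(u(s+T))=\alpha(s)$ for $s\in J$ and $T\in\Pi$, and $DH(u(t))=0$ for the other $t\in[0,t_{2d}]$. So \eqref{orth} reads $\int_J\alpha(s)q(s)\,ds=0$. As $\alpha$ is arbitrary, $q\wedge\dot u=0$ almost everywhere near $s_0$. As $E$ is countable, this holds almost everywhere on $\RR$.

Fix $k\geq1$. The function $s\mapsto\one_{[0,t_l]}(s+T)$ is constant near $t_k$, unless $l=k$ and $T=0$. Hence, near $t_k$,
$$q(s)\wedge\dot u(s)=\varphi(s)+c_k\,\one_{s\leq t_k}\,Q_{oo}(t_k,s)\,\zeta(s)\wedge\dot u(s),$$
where $\varphi$ is analytic. The function $\varphi$ vanishes to the right of $t_k$, and so near $t_k$. Since $Q_{oo}(t_k,t_k)=1$, analyticity and \eqref{wedge} force $c_k=0$. The rank is thus $2d$, and Lemma \ref{rank} excludes this last case.

\smallskip\noindent{\it Step 5: $2d$ times are not enough.} Let $d\geq2$ and fix $2d$ distinct times $t_k$. As in Step 2, choose $A,A'\in\Lc$, both observable with $e_o^T$, and having together $2d$ distinct real eigenvalues. Let $z=0$, and let $z'$ have coordinates $z'_o=0$ and $z'_j=1/2$ for $j\neq o$. Every cell has a direct input other than $o$, so $u_i(z)\neq u_i(z')$ for all $i$. Hence there is a smooth $F$ with
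$$f(z)=f(z')=0,\qquad Df(z)=A,\qquad Df(z')=A'.$$
The map $(x^0,y^0)\mapsto\Theta_F(x^0)-\Theta_F(y^0)$, from $\TT^{2d}$ to itself, vanishes at $(z,z')$. Its differential there is
$$(v,v')\longmapsto\big(e_o^Te^{t_kA}v-e_o^Te^{t_kA'}v'\big)_k.$$
It is invertible, since a non-zero combination of $2d$ real exponentials has at most $2d-1$ zeros. This non-degenerate zero lies off the diagonal, and it persists under $\Cc^1$-small perturbations of $F$.
\end{proof}

\subsection{Arbitrary graphs}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose a countable dense subset of $\Ac$ whose elements satisfy Propositions \ref{prop-hidden} and \ref{prop-lin}. For each of them, apply Lemma \ref{times} with $m=2d$ to $x_o(t)-y_o(t)$ on $X\times X$, and to $\xi_o(t)$ on $X\times\RR^d$. Take $(t_0,\ldots,t_{2d})$ outside the union of the resulting null sets. For every $F$ in our dense subset, $\Theta_F$ is then an immersion and the conclusion of (b) holds. This proves (a) and (c). The conclusion of (b), together with the alternative $x^0=y^0$, is a finite union of closed conditions on $(x^0,y^0,F)$. So (b) follows from Lemma \ref{transfer}.

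Conversely, let $D$ be hidden. Let $R\supset D$ be independent, with a permutation $p$ such that $j\to p(j)$. Since $p(D)\subset D^+$ and $|D^+|\leq|D|$, we have $D^+=p(D)\subset R$. Take an interaction with $f_{p(j)}(x)=\sin2\pi x_j$ for $j\in R$, and let $F$ be $\Cc^1$-close to it.

The equations $f_k=0$, $k\in R\setminus D^+$, involve only $x_{R\setminus D}$. By the implicit function theorem, they have a solution near $0$. Once it is fixed, the equations $f_k=0$, $k\in D^+$, have one solution $x_D$ near $0$ and another near $(1/2,\ldots,1/2)$. We obtain two equilibria of the sub-network $R$ which differ only on $D$. Complete them by the same initial data outside $R$. No cell outside $R$ has a direct input in $D$, so the two solutions agree outside $D$ at all times. In particular they agree in the cell $o$.
\end{proof}

\subsection{Oscillations and stabilisation}

\begin{proof}[Proof of Corollary \ref{coro}]
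In (a), $\Theta_F(x(T))=\Theta_F(x(0))$, so $x(T)=x(0)$. In (b), $D\Theta_F(x^0)f(x^0)=0$, so $f(x^0)=0$. In (c), $\Theta_F(x(t))$ converges. As $\Theta_F$ is a homeomorphism onto its compact image, $x(t)$ has a limit $x^*$, which must be an equilibrium. It remains to apply \eqref{lip} with $y\equiv x^*$.
\end{proof}

\section{Discussion on further results}\label{sect-disc}

{\noindent\bf Equally spaced times.}\\
In Theorem \ref{th2}, ``almost every'' cannot be replaced by ``every''. Fix $\tau>0$ and consider the network $\dot x_1=f_1(x_2)$, $\dot x_2=f_2(x_1)$ of \cite{Joly}. Take $f_1=ax_2$ and $f_2=-ax_1^3$ near the origin. The small orbits are closed, with period inversely proportional to $a$ and to their amplitude in $x_1$. Choose $a$ so that two of them have periods on either side of $\tau$.

Every system on this graph has the local first integral $\int f_1\,dx_2-\int f_2\,dx_1$. So every nearby system still has an annulus of closed orbits, and one of these has period $\tau$. On this small closed curve, $x_1$ takes the same value at two distinct points. The two corresponding solutions move in both cells, and they agree in the cell $1$ at all the times $k\tau$, $k\in\ZZ$.

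\vspace{3mm}
{\noindent\bf The condition on the graph.}\\
Three sufficient conditions for distinguishing equilibria are given in \cite[Proposition 3.4]{Joly}, and it is suggested there that they are optimal. They are not necessary. Take three scalar cells with arrows $1\to2$, $2\to1$, $1\to3$, $2\to3$ and $3\to3$. In the terminology of \cite{Joly}, this graph is dimensionally non-increasing, and neither self-dependent nor dimensionally decreasing. So none of the three conditions holds. Its only observation cell is $3$, and $|D^+|=|D|+1$ for each non-empty $D\subset\{1,2\}$. There is no hidden set, and Theorem \ref{th2}(c) applies.

\vspace{3mm}
{\noindent\bf The non-compact case.}\\
Replace $\TT$ by $\RR$, take $r$ finite, and use the topology of uniform $\Cc^r$ convergence, as in \cite{JP}. Take $t_0=0$ and consider the solutions defined on the whole sampling interval. Then Theorem \ref{th3} remains true, with synchrony on the interval of existence. In the setting of Theorem \ref{th1}, $\Theta_F$ is generically an injective immersion on its domain.

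To see this, fix $n$ and require the conclusions only on the sampling interval, and only for the solutions which stay in $[-n,n]^d$ during it. Staying in this cube is a closed condition. By the proof of Lemma \ref{transfer}, the suitable $F$ therefore form a countable intersection of open sets. For density, let $\psi$ be a symmetric cut-off function equal to $1$ near the cubes $[-n,n]^{n_\ell}$, and view $\psi F$ as an interaction on a large torus. Our theorems give an arbitrarily small $H$ such that $\psi F+H$ is suitable on this torus. Then $F+\psi H$ is suitable for the cube. We finally intersect over $n$. A balanced synchrony extends to the whole interval of existence, because its subspace is invariant.

\vspace{3mm}
{\noindent\bf Open questions.}\\
We do not have an explicit description of the admissible times in Theorem \ref{th2}. Our proofs also give no bound on the constant $C$ in \eqref{lip}, and no stability estimate in the presence of symmetries.

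\begin{thebibliography}{99}

\bibitem{AR} R. Abraham and J. Robbin, \emph{Transversal Mappings and Flows}, Benjamin, 1967.

\bibitem{Aeyels} D. Aeyels, Generic observability of differentiable systems, \emph{SIAM J. Control Optim.} 19 (1981).

\bibitem{GRW} M. Golubitsky, D. Romano and Y. Wang, Network periodic solutions: full oscillation and rigid synchrony, \emph{Nonlinearity} 23 (2010).

\bibitem{GRW2} M. Golubitsky, D. Romano and Y. Wang, Network periodic solutions: patterns of phase-shift synchrony, \emph{Nonlinearity} 25 (2012).

\bibitem{GST} M. Golubitsky, I. Stewart and A. T\"or\"ok, Patterns of synchrony in coupled cell networks with multiple arrows, \emph{SIAM J. Appl. Dyn. Syst.} 4 (2005).

\bibitem{Joly} R. Joly, Observation and inverse problems in coupled cell networks, \emph{Nonlinearity} 25 (2012). Statements are numbered as in arXiv:1103.1720.

\bibitem{JP} R. Joly and M. Percie du Sert, Generic balanced synchrony patterns in network dynamics, \emph{Port. Math.}; arXiv:2510.08187.

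\bibitem{Lin} C.-T. Lin, Structural controllability, \emph{IEEE Trans. Automat. Control} 19 (1974).

\bibitem{NV1} R. Navarrete and D. Viswanath, Delay embedding of periodic orbits using a fixed observation function, arXiv:1710.00128.

\bibitem{NV2} R. Navarrete and D. Viswanath, Prevalence of delay embeddings with a fixed observation function, arXiv:1806.07529.

\bibitem{PdS} M. Percie du Sert, \emph{R\'esultats de g\'en\'ericit\'e pour des r\'eseaux}, PhD thesis, Universit\'e Paris-Sud, 2014.

\bibitem{SYC} T. Sauer, J. A. Yorke and M. Casdagli, Embedology, \emph{J. Stat. Phys.} 65 (1991).

\bibitem{Sontag} E. D. Sontag, For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification, \emph{J. Nonlinear Sci.} 12 (2002).

\bibitem{Stark} J. Stark, Delay embeddings for forced systems I. Deterministic forcing, \emph{J. Nonlinear Sci.} 9 (1999).

\bibitem{Stewart} I. Stewart, Overdetermined ODEs and rigid periodic states in network dynamics, \emph{Port. Math.} 79 (2022).

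\bibitem{SP} I. Stewart and M. Parker, Periodic dynamics of coupled cell networks II: cyclic symmetry, \emph{Dyn. Syst.} 23 (2008).

\bibitem{Takens} F. Takens, Detecting strange attractors in turbulence, in \emph{Lecture Notes in Math.} 898, Springer, 1981.

\end{thebibliography}

\end{document}
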